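\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{problem}{Problem}
\newtheorem*{conjecture}{Conjecture}

\newcommand{\LB}{\textsc{LBHom}}
\newcommand{\LS}{\textsc{LSHom}}
\newcommand{\decision}[3]{\begin{center}\begin{tabular}{rp{0.75\textwidth}}
\textsc{Problem:}&#1\\ \textsc{Input:}&#2\\ \textsc{Question:}&#3\end{tabular}\end{center}}

\title{Computational Complexity of Covers and Role Assignments\\ on Graphs of Treewidth Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph homomorphism is a covering projection if it is bijective on every neighbourhood, and a role assignment if it is surjective on every neighbourhood. Given two graphs $G$ and $H$, the existence of either kind of mapping from $G$ to $H$ can be decided in polynomial time when $G$ is a tree. Chaplick, Fiala, van~'t Hof, Paulusma and Tesa\v{r} proved that the two problems are NP-complete when $G$ has pathwidth at most 5 and 4, respectively. The treewidth at which hardness begins has remained open.

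We show that both problems are NP-complete already for treewidth 2. For covers this holds even if the cover is four-fold, and also if all blocks of $G$ have bounded size. In contrast, covers can be found in polynomial time when $G$ is outerplanar. Role assignments are hard even when every block of $G$ is an edge or a triangle. We also lower the two pathwidth bounds to 4 and 3.
\end{abstract}

\section{Introduction}

Covering projections came to graph theory from topology. They are the homomorphisms that act bijectively on every neighbourhood, and they describe networks that anonymous processors cannot tell apart~\cite{Angluin}. Asking only for surjectivity on neighbourhoods gives the role assignments of social network theory~\cite{EB}. Asking only for injectivity gives partial covers; all three notions are surveyed in~\cite{FK}. This paper is about finding such mappings when their domain is close to a tree. We first recall what is known and state our main result. The formal definitions and the detailed statement (Theorem~\ref{thm:detail}) follow in Section~\ref{sec:prelim}.

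Much of the literature fixes the target graph; see~\cite{AFS,Dichotomy} for covers and~\cite{FP05} for role assignments. We consider the version introduced for covers by Bodlaender~\cite{Bodlaender}, in which the \emph{guest} $G$ and the \emph{host} $H$ both belong to the input.

\decision{\LB{} (respectively, \LS)}{Graphs $G$ and $H$.}{Is there a locally bijective (respectively, locally surjective) homomorphism from $G$ to $H$?}

Both problems are NP-complete. The following results are known for restricted guests.

\begin{enumerate}
\item Both problems are polynomial-time solvable when the guest is a tree~\cite{FP10}.
\item \LB{} is polynomial-time solvable for interval guests, and \LS{} for proper interval guests. For chordal guests they are isomorphism-complete and NP-complete, respectively~\cite{HHP}.
\item Both are polynomial-time solvable for guests of bounded treewidth and bounded degree~\cite{Chaplick}.
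\item \LB{} is NP-complete for guests of pathwidth at most 5, and \LS{} for guests of pathwidth at most 4~\cite{Chaplick}. Both stay NP-complete for bounded treedepth and for bounded feedback vertex number~\cite{Bulteau}.
\end{enumerate}

For locally injective homomorphisms, Chaplick et al.~\cite{Chaplick} located the boundary exactly: the problem is polynomial for treewidth 1 and NP-complete for treewidth 2. Their reductions for the other two problems use guests with a $K_4$ minor, which leaves the following question.

\begin{problem}
For which $k$ are \LB{} and \LS{} polynomial-time solvable on guests of treewidth at most $k$?
\end{problem}

To our knowledge, the answer was not known for $k=2$, nor even for outerplanar guests. We answer the question completely.

\begin{theorem}\label{thm:main}
Let $k\ge 1$. On guests of treewidth at most $k$, each of \LB{} and \LS{} is polynomial-time solvable if $k=1$ and NP-complete if $k\ge 2$.
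\end{theorem}

All three locally constrained problems thus have the same threshold. Within the graphs of treewidth 2 we obtain a finer picture.

\begin{itemize}
\item Covering stays NP-complete when $G$ is only four times as large as $H$. It also stays NP-complete when all blocks of $G$ have bounded size. One-fold covers are isomorphisms, and these are easy to find for treewidth 2.
\item The polynomial case of covering extends from trees to all outerplanar guests, with no bound on the degrees.
\item The two problems differ on outerplanar guests. Role assignment is NP-complete even if the only cycles of the guest are triangles.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

\subsection{Definitions}

Guests and hosts are finite simple graphs. We write $N(u)$ for the neighbourhood of a vertex $u$, and $[N]$ for $\{1,\dots,N\}$. A \emph{leaf} is a vertex of degree 1.

\begin{definition}
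A homomorphism $f\colon G\to H$ is \emph{locally bijective} (\emph{locally surjective}) \emph{at} $u$ if it maps $N(u)$ bijectively (surjectively) onto $N(f(u))$. It is locally bijective (locally surjective) if this holds at every vertex. A locally bijective homomorphism is called a \emph{covering projection}, and if one exists we say that $G$ \emph{covers} $H$.
\end{definition}

Such a mapping exists if and only if each component of $G$ has one to some component of $H$. We therefore assume that both graphs are connected and have at least one edge. Both problems clearly belong to NP.

A \emph{block} is a maximal 2-connected subgraph or a bridge with its two ends. The blocks partition the edges, and two distinct edges lie in the same block if and only if they lie on a common cycle. The \emph{block tree} of a connected graph has the vertices and the blocks as its nodes, each vertex being joined to the blocks that contain it.

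We use two standard facts about minors. First, a graph has treewidth at most 2 if it can be reduced to a single vertex by the following \emph{reductions}: delete a leaf, or delete a vertex of degree 2 and make its two neighbours adjacent.

Second, a 2-connected graph with no $K_{2,3}$ minor is outerplanar or is $K_4$. Indeed, if it is not outerplanar, then it contains a subdivision of $K_4$. No edge of this $K_4$ can be subdivided, as that gives a $K_{2,3}$ minor. Any further vertex would lead to an ear, and hence to a $K_4$ with a subdivided edge.

Our reductions start from the following NP-complete problems.

\begin{itemize}
\item \textsc{3-Dimensional Matching}~\cite{GJ}. Given disjoint sets $X,Y,Z$ of size $m$ and a set $T\subseteq X\times Y\times Z$, decide whether some subset of $T$ uses every element exactly once.
\item $(3,B2)$-\textsc{Sat}~\cite{BKS,DD}. Decide the satisfiability of a formula in which each clause has three literals on distinct variables and each literal occurs in exactly two clauses. With $n$ variables and $m$ clauses, we have $4n=3m$.
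\item \textsc{3-Partition}~\cite{GJ}. Given, in unary, integers $b$ and $a_1,\dots,a_{3m}$ with $b/4<a_j<b/2$ and $\sum_j a_j=mb$, decide whether the $a_j$ can be split into $m$ groups of sum $b$. Each group then has three members.
\end{itemize}

\subsection{Our results}

\begin{theorem}\label{thm:detail}
The following statements hold.
\begin{enumerate}
\item \LB{} is polynomial-time solvable for guests with no $K_{2,3}$ minor, and in particular for outerplanar guests.
\item \LB{} is NP-complete when $G$ and $H$ have treewidth at most 2. This remains true under either of the following restrictions:
\begin{enumerate}
\item[(a)] $|V(G)|=4|V(H)|$;
\item[(b)] every block of $G$ has at most 159 vertices.
\end{enumerate}
\item \LS{} is NP-complete when every block of $G$ and of $H$ is an edge or a triangle.
\item \LB{} is NP-complete for guests of pathwidth at most 4, and \LS{} for guests of pathwidth at most 3.
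\end{enumerate}
\end{theorem}

We have not tried to optimize the constant in Part 2(b). A 2-connected minor of a graph is a minor of one of its blocks. Hence Theorem~\ref{thm:detail} and the algorithm for trees~\cite{FP10} give the following classification. It is complete for \LS{} and leaves finitely many cases for \LB.

\begin{corollary}\label{cor:minor}
Let $F$ be a 2-connected graph, and consider guests with no $F$ minor.
\begin{enumerate}
\item \LS{} is polynomial-time solvable if $F=K_3$, and NP-complete otherwise.
\item \LB{} is polynomial-time solvable if $F$ is a minor of $K_{2,3}$. It is NP-complete if $F$ has treewidth at least 3 or has at least 160 vertices.
\end{enumerate}
\end{corollary}

\section{Proof of Theorem~\ref{thm:detail}: the polynomial case}\label{sec:poly}

This section proves Part 1. We begin with an overview. Step 3 follows the classical use of bipartite matchings for subtree isomorphism~\cite{Matula}. The work lies in showing that blocks can play the part of tree edges.

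\medskip\noindent\textbf{Algorithm}
\begin{enumerate}
\item Compute the blocks of $G$ and $H$, and root the block tree of $G$ at a vertex $\rho$.
\item For every block $Q$ of $G$ and every block $B$ of $H$, list all covering projections from $Q$ onto $B$.
\item Working towards the root, use bipartite matchings to determine how the part of $G$ below each block can be mapped to $H$.
\item Solve one more matching problem for each possible image of $\rho$.
\end{enumerate}

We now justify the steps. Throughout, we use the way cycles lift under a covering projection $f\colon G\to H$. If $Z$ is a cycle of $H$, then every vertex mapped to $Z$ is incident with exactly two edges mapped to $Z$. These edges therefore form disjoint cycles in $G$. If $Z$ is chordless, then so is each of these cycles.

\medskip\noindent
\emph{Step 1. Blocks are mapped onto blocks.} This is false for general guests of treewidth 2, as Section~\ref{sec:lists} will show.

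\begin{lemma}\label{lem:blocks}
Let $f\colon G\to H$ be a covering projection, and let $sp$ and $sq$ be distinct edges of $G$.
\begin{enumerate}
\item[(i)] If their images lie in one block of $H$, then they lie in one block of $G$.
\item[(ii)] If $G$ has no $K_{2,3}$ minor, the converse holds as well.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The two images are distinct edges of one block, so they lie on a common cycle. The lift of this cycle through $s$ contains both $sp$ and $sq$.

(ii) Suppose that $sp$ and $sq$ lie on a cycle $Z$, while their images lie in different blocks. Put $v=f(s)$. Then $f(p)$ and $f(q)$ lie in different components of $H-v$. Let $H'$ be the subgraph induced by $v$ and the component containing $f(p)$. Let $K$ be the component containing $s$ of the subgraph of $G$ induced by $f^{-1}(V(H'))$. Then $f$ restricts to a covering projection $K\to H'$, and we have $p\in V(K)$ and $q\notin V(K)$.

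Follow $Z$ from $s$ through $q$ until the next vertex $s'$ of $K$, and call this path $P$. Since $p\in V(K)$, we have $s'\ne s$. A vertex of $K$ that is not mapped to $v$ has all its neighbours in $K$. Hence $f(s')=v$.

Let
\[
s=w_0,\ Q_1,\ w_1,\ \dots,\ Q_\ell,\ w_\ell=s'
\]
be the path from $s$ to $s'$ in the block tree of $K$. Suppose first that $w_{j-1}w_j$ is an edge for every $j$. This edge then belongs to $Q_j$. Let $B_j$ be the block of $H'$ containing its image. By (i), applied to $K\to H'$, we have $B_j\ne B_{j+1}$. We also have $f(w_{j-1})\ne f(w_j)$. Thus
\[
f(w_0),\ B_1,\ f(w_1),\ \dots,\ B_\ell,\ f(w_\ell)
\]
is a walk in the block tree of $H'$ that never turns back. Such a walk cannot be closed, but both of its ends are $v$.

Consequently $w_{j-1}$ and $w_j$ are non-adjacent for some $j$. The block $Q_j$ is then 2-connected. It contains two internally disjoint paths from $w_{j-1}$ to $w_j$, and each has an inner vertex. A third such path runs from $w_{j-1}$ through $Q_{j-1},\dots,Q_1$ to $s$, along $P$, and through $Q_\ell,\dots,Q_{j+1}$ to $w_j$. It has the inner vertex $q$ and meets $Q_j$ only in its ends. The three paths form a subdivision of $K_{2,3}$, a contradiction.
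\end{proof}

From now on, $G$ has no $K_{2,3}$ minor. Let $f\colon G\to H$ be a covering projection and let $Q$ be a block of $G$. By (ii) and the connectivity of $Q$, all edges of $Q$ are mapped into a single block $B$ of $H$. By (i), at each vertex of $Q$ every edge mapped into $B$ belongs to $Q$. Hence
\begin{equation}\label{eq:blocks}
\text{$f$ restricts on every block of $G$ to a covering projection onto a block of $H$.}
\end{equation}

\medskip\noindent
\emph{Step 2. Listing the covering projections of a block.}

\begin{lemma}\label{lem:list}
For a block $Q$ of $G$ and a block $B$ of $H$, all covering projections $Q\to B$ can be listed in polynomial time.
\end{lemma}

\begin{proof}
If $Q$ has at most four vertices, we try all mappings. Otherwise $Q$ is 2-connected and outerplanar. Let $u_1u_2\dots u_k$ be its outer cycle, with indices taken modulo $k$. We may assume that $B$ is 2-connected, since $Q$ does not cover a single edge.

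Define the \emph{link} of a vertex $v$ to be the graph on $N(v)$ in which $x$ and $y$ are adjacent if $x,v,y$ are consecutive on a chordless cycle. Equivalently, some path from $x$ to $y$ has no inner vertex in $N(v)\cup\{v\}$; a shortest such path yields the cycle. Links can thus be computed in polynomial time.

Every link in $B$ is connected. To see this, join two neighbours of $v$ by a path in $B-v$, and cut this path at its vertices in $N(v)$.

The link of $u_j$ in $Q$ is a path with ends $u_{j-1}$ and $u_{j+1}$. Indeed, order the neighbours of $u_j$ along the outer cycle. Consecutive neighbours are joined by a segment of that cycle. Non-consecutive neighbours are separated by the two ends of a chord at $u_j$.

Let $g\colon Q\to B$ be a covering projection. Chordless cycles lift to chordless cycles. So the inverse of the bijection $N(u_j)\to N(g(u_j))$ maps the link of $g(u_j)$ onto a connected spanning subgraph of the link of $u_j$. The latter is a path, so the two links are isomorphic under $g$. In particular, the link of $g(u_j)$ is a path with ends $g(u_{j-1})$ and $g(u_{j+1})$.

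It follows that $g(u_{j-1})$ and $g(u_j)$ determine $g(u_{j+1})$. We try each of the $2|E(B)|$ choices of $(g(u_1),g(u_2))$, propagate it around the outer cycle, and test the resulting mapping.
\end{proof}

\medskip\noindent
\emph{Step 3. Combining the blocks.} For a block $Q$ of $G$, let $t(Q)$ be its parent vertex in the rooted block tree. Let $G_Q$ be the union of $Q$ and all blocks below it. For a block $B$ of $H$ and a vertex $v$ of $B$, call $(Q,B,v)$ \emph{feasible} if there is a homomorphism $G_Q\to H$ that
\begin{itemize}
\item maps $Q$ onto $B$ and $t(Q)$ to $v$,
\item restricts on every block of $G_Q$ to a covering projection onto a block of $H$, and
\item is locally bijective at every vertex of $G_Q$ other than $t(Q)$.
\end{itemize}
Let $\mathcal B(z)$ denote the set of blocks containing a vertex $z$ of $H$. For $\mathcal B\subseteq\mathcal B(z)$, say that a vertex $w$ of $G$ \emph{fits} $(z,\mathcal B)$ if there is a bijection $\beta$ from the child blocks of $w$ onto $\mathcal B$ such that each triple $(Q',\beta(Q'),z)$ is feasible. The bijection may be empty. Once the feasible triples of the child blocks are known, this is a perfect matching problem in a bipartite graph.

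Suppose that a homomorphism maps $w$ to $z$ and restricts on each block containing $w$ to a covering projection onto a block. It is then locally bijective at $w$ exactly when it maps the blocks containing $w$ bijectively onto $\mathcal B(z)$. Moreover, the graphs $G_{Q'}$ hanging from $Q$ meet $Q$ and one another only in their vertices $t(Q')$, so their mappings can be chosen independently.

Therefore $(Q,B,v)$ is feasible if and only if there is a covering projection $g\colon Q\to B$ with $g(t(Q))=v$ such that every other vertex $w$ of $Q$ fits $(g(w),\mathcal B(g(w))\setminus\{B\})$. With Lemma~\ref{lem:list}, this computes all feasible triples in polynomial time.

\medskip\noindent
\emph{Step 4. The root.} By~\eqref{eq:blocks} and the same argument, $G$ covers $H$ if and only if $\rho$ fits $(z,\mathcal B(z))$ for some vertex $z$ of $H$. This completes the proof of Part 1.

\section{Proof of Theorem~\ref{thm:detail}: the NP-hard cases}\label{sec:hard}

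\subsection{Lists from double covers}\label{sec:lists}

Two parallel pieces between the same pair of vertices can be folded in two ways: each onto itself, or one onto the other. This ambiguity is known from the work of Fiala, Klav\'{\i}k, Kratochv\'{\i}l and Nedela on regular covers~\cite{FKKN}. We use it to build a graph that covers any prescribed selection from a family of small hosts.

Fix an integer $N\ge2$. The elements of $[N]$ are called \emph{types}. For a type $i$, an \emph{$i$-port} is a vertex with exactly $i$ leaves attached.

\begin{definition}\label{def:pieces}
An \emph{$i$-lollipop at} a vertex $r$ is a triangle with one vertex made into an $i$-port and joined to $r$. An \emph{$i$-hexagon between} $r$ and $r'$ is a 6-cycle with two antipodal vertices made into $i$-ports, one joined to $r$ and the other to $r'$. If $r=r'$, the hexagon is \emph{closed}.
\begin{itemize}
\item The \emph{branch} $B_i$ consists of a \emph{root} $r$, two $i$-lollipops at $r$, and one closed $j$-hexagon at $r$ for every $j\ne i$.
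\item For a non-empty set $L\subseteq[N]$, the \emph{double branch} $D_L$ has two \emph{roots} $r$ and $r'$. For every $j\in L$ it has two $j$-hexagons between $r$ and $r'$. For every $j\notin L$ it has one closed $j$-hexagon at $r$ and one at $r'$.
\end{itemize}
\end{definition}

All branches have the same number of vertices, and every double branch has twice that number.

\begin{lemma}\label{lem:fold}
If $i\in L$, there is a covering projection $D_L\to B_i$ that maps both roots to the root.
\end{lemma}

\begin{proof}
Wrap each of the two $i$-hexagons twice around a lollipop, using different lollipops for the two hexagons. For $j\notin L$, map both closed $j$-hexagons isomorphically onto the $j$-hexagon of $B_i$. For $j\in L\setminus\{i\}$, let $p$ and $p'$ be the ports of the closed $j$-hexagon of $B_i$. Map both $j$-hexagons of $D_L$ isomorphically onto it, so that the port adjacent to $r$ goes to $p$ in the first case and to $p'$ in the second.

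For every $j$, the two $j$-ports adjacent to $r$ now have distinct images, and the same holds for $r'$. Local bijectivity at the other vertices is immediate.
\end{proof}

\begin{definition}\label{def:scheme}
A \emph{scheme} consists of the following data.
\begin{itemize}
\item A set of \emph{colours}, containing $\mu(i)\ge1$ colours of each type $i$.
\item A connected loopless multigraph $S$, which may have \emph{semi-edges}, that is, edges with only one end. Every vertex is incident with exactly $\sum_i\mu(i)$ edges and semi-edges.
\item A non-empty list $L\subseteq[N]$ for each edge, and a type for each semi-edge.
\end{itemize}
A \emph{colouring} gives each edge a colour whose type is in its list and each semi-edge a colour of its own type, so that every colour appears exactly once at every vertex.
\end{definition}

A scheme defines a host $H$ and a guest $G$. The host has an \emph{apex} $c$ and, for each colour of type $i$, a copy of $B_i$ whose root is joined to $c$. The guest has the vertices of $S$, which we call \emph{centres}. Each semi-edge of type $i$ is replaced by a copy of $B_i$ whose root is joined to the end of the semi-edge. Each edge with list $L$ is replaced by a copy of $D_L$ whose two roots are joined to the two ends of the edge, one to each. We call these copies the \emph{pieces} of $G$. Both graphs are simple and connected, and their size is polynomial in the size of $S$.

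\begin{proposition}\label{prop:scheme}
The guest $G$ covers the host $H$ if and only if the scheme has a colouring. The host has treewidth at most 2, and so does the guest whenever the simple graph underlying $S$ does.
\end{proposition}

\begin{proof}
Given a colouring, map all centres to $c$, and map each piece onto the branch of its colour, by an isomorphism or by Lemma~\ref{lem:fold}. This mapping is locally bijective at every vertex of a piece. It is locally bijective at a centre because every colour appears there exactly once.

Conversely, let $f\colon G\to H$ be a covering projection. It preserves degrees. Hence a vertex is a leaf, or an $i$-port, exactly when its image is. The roots are the vertices of degree at least 3 that are adjacent to a port. The centres and the apex are the vertices that are neither ports nor adjacent to ports. So $f$ maps exactly the roots to roots, and exactly the centres to $c$.

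Each piece is connected, and is therefore mapped into a single branch. Give its edge or semi-edge the colour of that branch. Local bijectivity at a centre says that every colour appears there exactly once.

It remains to check the types. We claim that a piece with a closed $i$-hexagon is not mapped into a copy of $B_i$. The two ports of this hexagon are adjacent to the same root, so they would be mapped to the two distinct $i$-ports of $B_i$. They are joined by a path that contains no root and no centre, whereas the root of $B_i$ separates its two $i$-ports. This proves the claim. Since $B_j$ has a closed $i$-hexagon for every $i\ne j$, and $D_L$ has one for every $i\notin L$, we have obtained a colouring.

Finally, the reductions from Section~\ref{sec:prelim} erase all lollipops and closed hexagons, and they turn a hexagon between $r\ne r'$ into the edge $rr'$. They then erase each branch, and turn each double branch into an edge between its centres. Thus $H$ reduces to a single vertex, and $G$ reduces to the simple graph underlying $S$.
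\end{proof}

\subsection{Four-fold covers}

\begin{proof}[Proof of Part 2(a)]
Take an instance of \textsc{3-Dimensional Matching}. We may assume that every element lies in some triple and that $N=|T|>m$. The types are the triples, and there is one colour of each type. For an element $e$, let $T(e)$ be the set of triples containing it.

The multigraph $S$ has four vertices $c_1,c_2,c_3,c_4$, no semi-edges, and the following edges:
\begin{itemize}
\item for each $x\in X$, an edge $c_1c_2$ with list $T(x)$;
\item for each $y\in Y$, an edge $c_3c_4$ with list $T(y)$;
\item for each $z\in Z$, $|T(z)|-1$ edges $c_2c_3$ and $|T(z)|-1$ edges $c_4c_1$, all with list $T(z)$.
\end{itemize}
Each vertex has degree $m+(N-m)=N$, and the underlying simple graph is a 4-cycle. The guest has four centres and $2N$ double branches, while the host has an apex and $N$ branches. Hence $|V(G)|=4|V(H)|$.

Let $M\subseteq T$ use every element exactly once. Colour the edge of each element of $X\cup Y$ by the triple of $M$ containing that element. On each of the other two sides, colour the edges of $z$ by the $|T(z)|-1$ triples of $T(z)\setminus M$. Every vertex sees $M$ on one side and $T\setminus M$ on the other, so this is a colouring.

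Conversely, take a colouring, and let $M$ be the set of colours of the edges $c_1c_2$. It contains exactly one triple from each $T(x)$. The condition at $c_2$ shows that the edges $c_2c_3$ receive $T\setminus M$. The sets $T(z)$ partition $T$, so $M$ contains exactly one triple from each of them. The condition at $c_3$ shows that the edges $c_3c_4$ receive $M$, which thus contains exactly one triple from each $T(y)$. Hence $M$ uses every element exactly once. Proposition~\ref{prop:scheme} completes the proof.
\end{proof}

\subsection{Covers with small blocks}

The previous guest has one large block. We now spread the choices over many triangles that share a vertex $s$.

Let $P$ and $Q$ be disjoint sets of types with $|P|=|Q|\in\{1,2\}$. A \emph{$(P,Q)$-switch} at $s$ has two new vertices $u$ and $w$. Each of them carries $\mu(i)-1$ semi-edges of every type $i\in P\cup Q$, and $\mu(i)$ semi-edges of every other type $i$. The edges are as follows.
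\begin{itemize}
\item If $P=\{p\}$ and $Q=\{q\}$, each of the pairs $su$, $sw$ and $uw$ is joined by one edge with list $\{p,q\}$.
\item If $P=\{p_1,p_2\}$ and $Q=\{q_1,q_2\}$, the pair $uw$ is joined by two edges, with lists $\{p_1,q_1\}$ and $\{p_2,q_2\}$. Each of the pairs $su$ and $sw$ is joined by two edges, with lists $\{p_1,q_2\}$ and $\{p_2,q_1\}$.
\end{itemize}
We say that a switch \emph{supplies} a set $R$ if the edges $su$ receive each type of $R$ once and no other type, and the same holds for the edges $sw$.

\begin{lemma}\label{lem:switch}
In every colouring, a $(P,Q)$-switch supplies $P$ or $Q$. Conversely, its edges at $s$ can be given types from their lists so that it supplies either prescribed set. Any choice of colours of these types extends to the rest of the switch, with every colour appearing once at $u$ and once at $w$.
\end{lemma}

\begin{proof}
The semi-edges at $u$ leave exactly one colour of each type in $P\cup Q$ for the edges at $u$, and the same holds at $w$. Let $U$ be the set of types on the edges $uw$. The switch then supplies $(P\cup Q)\setminus U$. If $|P|=1$, we are done.

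If $|P|=2$, then $U$ contains one type from each of $\{p_1,q_1\}$ and $\{p_2,q_2\}$. Its complement in $P\cup Q$ contains one type from each of $\{p_1,q_2\}$ and $\{p_2,q_1\}$. This excludes $U=\{p_1,q_2\}$ and $U=\{p_2,q_1\}$, so $U$ is $P$ or $Q$.

For the converse, note that every list contains exactly one type of $P$ and one of $Q$. To supply $P$, give the edges at $s$ their types from $P$. Give the edges $uw$ arbitrary colours of their types from $Q$. The colours at $u$ are then distinct, and the unused ones match the semi-edges at $u$ exactly. The same holds at $w$. The case of $Q$ is symmetric.
\end{proof}

\begin{proof}[Proof of Part 2(b)]
Take an instance of $(3,B2)$-\textsc{Sat} with $n$ variables and $m$ clauses. The types are the clauses and one extra type $\ast$. Put $\mu(C)=6$ for each clause $C$, and $\mu(\ast)=m$. The multigraph $S$ consists of a vertex $s$ and the following switches at $s$:
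\begin{itemize}
\item for each variable $x$, a $(P,Q)$-switch, where $P$ consists of the two clauses containing $x$ and $Q$ of the two clauses containing $\neg x$;
\item for each clause $C$, two $(\{C\},\{\ast\})$-switches.
\end{itemize}
The degree of $s$ is $4n+4m=7m=\sum_i\mu(i)$, as required.

Given a colouring, declare a literal true if the switch of its variable supplies the clauses containing that literal. A switch uses two colours at $s$ for each type it supplies. Every clause $C$ is therefore supplied by exactly three switches. At most two of them are its own $(\{C\},\{\ast\})$-switches, so $C$ contains a true literal.

Conversely, given a satisfying assignment, let each variable switch supply the clauses of its true literal. If a clause $C$ has $j\ge1$ true literals, let $3-j$ of its own switches supply $\{C\}$, and let the others supply $\{\ast\}$. Then exactly six edges at $s$ have type $C$, and the remaining $7m-6m=m$ edges at $s$ have type $\ast$. Distribute the colours bijectively over the edges at $s$ according to their types, and apply Lemma~\ref{lem:switch}.

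The simple graph underlying $S$ consists of triangles with a common vertex, so Proposition~\ref{prop:scheme} gives treewidth at most 2. It remains to bound the blocks of $G$. Apart from bridges, lollipop triangles, and closed hexagons with their roots, there is one block for each switch. It contains three centres and parts of at most six double branches. Each list has size 2, so each of these parts consists of two roots and four 6-cycles. The block thus has at most $3+6\cdot 26=159$ vertices.
\end{proof}

\subsection{Role assignments on cacti}

Here the choice comes from a different source. The two edges of a host triangle at its apex can be served together by a guest triangle, or separately by two guest bridges. The same trade between one large item and two small ones appears in the hardness proof for graph balancing~\cite{EKS}.

\begin{proof}[Proof of Part 3]
Take an instance of $(3,B2)$-\textsc{Sat} with $m$ clauses, and identify the $N=3m$ occurrences of literals with $[N]$. For an occurrence $o$, let $\bar o$ be the other occurrence of the same literal.

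For $L\subseteq[N]$, an \emph{$L$-tag at} a vertex $u$ is a path $u=s_0,s_1,\dots,s_N$ on new vertices $s_1,\dots,s_N$. Each $s_j$ with $j\ge1$ has two leaves attached if $j\in L$, and one leaf otherwise.

The host $H$ has an apex $c$ and a vertex $p_o$ for each occurrence $o$. For each literal, with occurrences $o$ and $\bar o$, the vertices $c,p_o,p_{\bar o}$ form a triangle. There is an $\{o\}$-tag at each $p_o$.

The guest $G$ has a vertex $s$ and the following parts, which are disjoint apart from $s$.
\begin{itemize}
\item For each variable, a triangle $s,u,u'$ with $L$-tags at $u$ and $u'$, where $L$ is the set of the four occurrences of the variable.
\item For each clause, two paths of the form $s,u,u',a$. There is an $L$-tag at $u$, where $L$ is the set of the three occurrences in the clause, and an $[N]$-tag at $u'$. The vertex $a$ is the apex of a new copy of $H$.
\end{itemize}
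Every block of $G$ and of $H$ is an edge or a triangle.

\medskip\noindent
\textbf{Claim.} \emph{If $f\colon G\to H$ is locally surjective and $u$ carries an $L$-tag, then $f(u)=p_o$ for some $o\in L$.}

\smallskip
Leaves are mapped to leaves. Let $s_0,\dots,s_N$ be the path of the tag. The vertex $s_N$ has a leaf neighbour and only one other kind of neighbour, namely the single non-leaf $s_{N-1}$. Hence $f(s_N)$ has a leaf neighbour and at most one non-leaf neighbour. It is therefore the last vertex $t_N$ of a tag $p_o=t_0,t_1,\dots,t_N$ of $H$, and $f(s_{N-1})=t_{N-1}$.

Suppose that $f(s_{j+1})=t_{j+1}$ and $f(s_j)=t_j$ for some $j\ge1$. The non-leaf neighbour $t_{j-1}$ of $t_j$ must be the image of a non-leaf neighbour of $s_j$, so $f(s_{j-1})=t_{j-1}$. By induction, $f(s_j)=t_j$ for all $j$. The two leaves at $t_o$ must now be images of leaves at $s_o$, and so $o\in L$. This proves the claim.

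\medskip
Let $f\colon G\to H$ be locally surjective, and consider a variable triangle or a clause path. By the claim, $f(u)=p_o$ for an occurrence $o$ in the list of $u$. The neighbours of $u$ outside its tag are $s$ and $u'$, and they must be mapped onto $\{c,p_{\bar o}\}$. The claim also gives $f(u')\ne c$. Hence $f(u')=p_{\bar o}$ and $f(s)=c$.

In particular, the triangle of each variable is mapped onto the triangle of one of its two literals. Declare that literal true. If $o$ is an occurrence of a false literal, then $p_o$ must still be the image of a neighbour of $s$. This neighbour lies on one of the two paths of the clause containing $o$. Each path contains only one neighbour of $s$, so no clause has three false literals.

Conversely, take a satisfying assignment. Map $s$ to $c$, and each variable triangle onto the triangle of its true literal. In each clause choose two occurrences that include all its false ones, and assign them to its two paths. Map a path $s,u,u',a$ with occurrence $o$ to $c,p_o,p_{\bar o},c$, and map the attached copy of $H$ identically. If a vertex with an $L$-tag has been mapped to $p_o$, then $o\in L$. We can thus map its tag onto the tag at $p_o$, vertex by vertex along the path and surjectively on the leaves at each vertex.

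Every $p_o$ is the image of a neighbour of $s$, so the mapping is locally surjective at $s$. At all other vertices this holds by construction.
\end{proof}

\subsection{Small pathwidth}

The next two reductions are leaner versions of those of Chaplick et al.~\cite{Chaplick}, with parallel paths in place of their cycles. A \emph{bundle of size $k$} between two vertices consists of $k$ paths of length 2 with new \emph{middle} vertices.

\begin{proof}[Proof of Part 4]
Take an instance of \textsc{3-Partition} with $m\ge2$ and $b\ge3$. Let $H_k$ consist of vertices $c,h_1,\dots,h_m$ and a bundle of size $k$ between $c$ and each $h_i$.

\smallskip\noindent
\emph{Covers.} The host is $H_{2b}$. The guest has vertices $x,y,z$ and $v_1,\dots,v_{3m}$. Each $v_j$ has a bundle of size $2a_j$ to $x$, and bundles of size $b-a_j$ to $y$ and to $z$. The bags $\{x,y,z,v_j,w\}$, with $w$ running through the middle vertices adjacent to $v_j$ for $j=1,\dots,3m$ in turn, form a path decomposition of width 4.

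The vertices $x,y,z$ have degree $2mb$, and each $v_j$ has degree $2b$. A covering projection therefore maps $x$ to $c$ and each $v_j$ to some $h_i$. Local bijectivity at $x$ shows that the numbers $2a_j$ with $v_j$ mapped to a given $h_i$ sum to $2b$. This is a solution of the instance.

Conversely, given a solution, map $x,y,z$ to $c$ and the three vertices $v_j$ of the $i$-th group to $h_i$. Regard the paths between these three vertices and $x,y,z$ as the edges of a bipartite multigraph. This multigraph is $2b$-regular, so by K\H{o}nig's theorem it splits into $2b$ perfect matchings. Map the middle vertices of different matchings to different middle vertices of the $i$-th bundle. The result is a covering projection.

\smallskip\noindent
\emph{Role assignments.} The host is $H_b$. The guest has vertices $x,y$ and $v_1,\dots,v_{3m}$. Each $v_j$ has a bundle of size $a_j$ to $x$ and a bundle of size $b-a_j$ to $y$. The bags $\{x,y,v_j,w\}$ give pathwidth at most 3.

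A locally surjective homomorphism does not increase degrees, so it maps middle vertices to middle vertices. Each $v_j$ has degree $b<mb$ and is therefore mapped to some $h_i$. Local surjectivity at the middle vertices then forces $x$ and $y$ to be mapped to $c$. By local surjectivity at $x$, for every $i$ the numbers $a_j$ with $v_j$ mapped to $h_i$ sum to at least $b$. Their total is $mb$, so each sum equals $b$.

Conversely, given a solution, map $x$ and $y$ to $c$, and the vertices $v_j$ of the $i$-th group to $h_i$. Split the middle vertices of the $i$-th bundle into three sets $W_j$ of sizes $a_j$. Map the middle vertices between $v_j$ and $x$ onto $W_j$, and those between $v_j$ and $y$ onto the complement of $W_j$ in the bundle. Every middle vertex of the bundle lies inside one of the three sets and outside the other two. The mapping is thus locally surjective at $x$ and $y$, and it is clearly so at every other vertex.
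\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Connected graphs of treewidth at most 1 are trees, and for them both problems are polynomial-time solvable~\cite{FP10}. For $k\ge2$, \LB{} is NP-complete by Part 2 of Theorem~\ref{thm:detail}. Graphs whose blocks are edges and triangles have treewidth at most 2, so \LS{} is NP-complete by Part 3. \qed

\section{Concluding remarks}

The algorithm and the reductions for covers are separated by one structural property. When the guest has no $K_{2,3}$ minor, a block of the guest covers a single block of the host, and the choices at a cut vertex form a matching problem. In the reductions, a block of the guest spreads over several blocks of the host. It can then claim several of them at once at a cut vertex, and the matching problem becomes an exact cover problem. All our hard instances have vertices of unbounded degree, which is unavoidable unless $\mathrm{P}=\mathrm{NP}$~\cite{Chaplick}.

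Two finer questions remain. Corollary~\ref{cor:minor} leaves finitely many 2-connected excluded minors unclassified for \LB{}, the first natural case being $K_{2,4}$. Also, while the threshold for treewidth is now known, we have not determined the threshold for pathwidth. We expect that Part 4 of Theorem~\ref{thm:detail} cannot be improved.

\begin{conjecture}
\LB{} is polynomial-time solvable for guests of pathwidth at most 3, and \LS{} for guests of pathwidth at most 2.
\end{conjecture}

\end{document}
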